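\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\Bin}{\operatorname{Bin}}

\title{R\'enyi Entropies of Sums on Discrete Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for $d\geq1$, $k\geq2$ and $0\leq\alpha\leq1$, the R\'enyi entropy of order $\alpha$ of a sum of $k$ independent random vectors in $\{0,1\}^d$ is largest when all the vectors are uniformly distributed. The case $k=2$ is a conjecture of Ajjanagadde and Polyanskiy from 2015. We use this inequality to determine, up to a factor $2^{o(d)}$, the largest size of a sumset $A_1+\dots+A_k$ of subsets of $\{0,1\}^d$ under a given bound on $|A_1|\cdots|A_k|$. We also show that the inequality fails for every $\alpha>1$ as soon as $d\geq2$.
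\end{abstract}

\maketitle

\section{Introduction}

The R\'enyi entropy of order $\alpha\in[0,\infty)\setminus\{1\}$ of a finitely supported random variable $Z$ is
\[
H_\alpha(Z):=\frac1{1-\alpha}\log\sum_z\Prob(Z=z)^\alpha,
\]
where $z$ ranges over the support of $Z$ and logarithms are to base $2$. The limit as $\alpha\to1$ is the Shannon entropy $H_1(Z)=H(Z)$. Suppose that $Z=X_1+\dots+X_k$, where $X_1,\dots,X_k$ are independent random vectors in $\{0,1\}^d\subset\Z^d$; the coordinates of each $X_i$ may be arbitrarily dependent. Since $Z$ lies in $\{0,\dots,k\}^d$, we have the trivial bound $H_\alpha(Z)\leq d\log(k+1)$. If all the $X_i$ are uniform, the coordinates of $Z$ are independent binomial variables and $H_\alpha(Z)=dH_\alpha(\Bin(k,\frac12))$. Throughout the paper we write
\[
b_j:=2^{-k}\binom kj,\qquad S_k(\alpha):=\sum_{j=0}^k b_j^\alpha .
\]

\subsection{Sums of independent vectors}

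Ajjanagadde and Polyanskiy \cite{AP} conjectured that, for two summands and $0\leq\alpha\leq1$, uniform vectors maximize $H_\alpha(X_1+X_2)$ in every dimension. They obtained partial results, and to our knowledge the conjecture has remained open. We prove it for any number of summands.

\begin{theorem}\label{thm:entropy}
Let $d\geq1$, $k\geq2$, $0\leq\alpha\leq1$, and let $X_1,\dots,X_k$ be independent random vectors in $\{0,1\}^d$. Then
\begin{equation}\label{eq:main}
H_\alpha(X_1+\dots+X_k)\leq d\,H_\alpha\big(\Bin(k,\tfrac12)\big).
\end{equation}
If $0<\alpha<1$, equality holds if and only if every $X_i$ is uniform on $\{0,1\}^d$.
\end{theorem}

\begin{remark}
For $\alpha=1$ and $d=1$ this is a theorem of Mateev \cite{M} and Shepp--Olkin \cite{SO}, and the case $\alpha=1$, $d\geq2$ follows from it by subadditivity of Shannon entropy. R\'enyi entropy of order $0<\alpha<1$ is not subadditive. R\'enyi versions of the one-dimensional problem are discussed by Hillion and Johnson \cite{HJ}.
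\end{remark}

For $0<\alpha<1$, inequality \eqref{eq:main} says that
\begin{equation}\label{eq:conv}
\|f_1*\dots*f_k\|_{\ell^\alpha}\leq S_k(\alpha)^{d/\alpha}\,\|f_1\|_{\ell^1}\cdots\|f_k\|_{\ell^1}
\end{equation}
for all $f_i:\{0,1\}^d\to[0,\infty)$. Sharp upper bounds for convolutions on the cube in $\ell^r$ with $r>1$ include the additive energy estimates of Kane--Tao \cite{KT}, de Dios Pont--Greenfeld--Ivanisvili--Madrid \cite{DGIM} and Kova\v c \cite{Kov}, and the Young inequalities of \cite{BIMP,CKS}. In that range one can slice along a coordinate and use the triangle inequality. For $\alpha<1$ this breaks down: the middle slice of $f_1*f_2$ is a sum of two convolutions, and the triangle inequality in $\ell^\alpha$ points the wrong way.

We follow the strategy of \cite[Section 4]{DGIM}, which is to pass to an auxiliary inequality for a linear operator acting on arbitrary weights. Such an inequality tensorizes by Minkowski's inequality, and a finite-dimensional optimization problem remains. In \cite{DGIM} the operator is the Fourier extension operator. Here we evaluate generating functions at positive real points, and the finite-dimensional problem is the following inequality for Bernstein polynomials.

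\begin{lemma}\label{lem:bernstein}
Let $k\geq2$ and $0<\alpha<1$. There is a probability measure $\mu$ on $(0,1)$, invariant under $p\mapsto1-p$ and not a point mass, such that for all $0<q<1$ and all $a_0,\dots,a_k\geq0$,
\begin{equation}\label{eq:bernstein}
\Big(\sum_{j=0}^k a_j^\alpha\Big)^{1/\alpha}
\leq C\bigg(\int\Big(\sum_{j=0}^k a_jp^j(1-p)^{k-j}\Big)^q d\mu(p)\bigg)^{1/q},
\end{equation}
where $C:=\big(\sum_{j=0}^k\binom kj^\alpha\big)^{1/\alpha}=2^kS_k(\alpha)^{1/\alpha}$.
\end{lemma}

If $a_j=\binom kj h(j/k)$, the polynomial in \eqref{eq:bernstein} is the Bernstein polynomial of $h$, and constant functions $h$ give equality. Since $q$ may be smaller than $\alpha$, the lemma is a reverse hypercontractive inequality in the sense of Borell \cite{Bo}; see also \cite{MOS}. Inequalities of that type have been applied to converse problems in coding before, for example in \cite{AKKN,LHV}.

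\subsection{Large sumsets}

Sharp lower bounds for sumsets in discrete cubes are proved in \cite{BIKM,GR}. Theorem \ref{thm:entropy} lets us answer the opposite question. For $0<R\leq k$, let $M_k(d,R)$ be the largest value of $|A_1+\dots+A_k|$ over nonempty sets $A_i\subseteq\{0,1\}^d$ with $|A_1|\cdots|A_k|\leq2^{Rd}$. Counting gives $M_k(d,R)\leq\min\{2^{Rd},(k+1)^d\}$.

\begin{theorem}\label{thm:sumset}
Let $d\geq1$, $k\geq2$, and let $A_1,\dots,A_k\subseteq\{0,1\}^d$ be nonempty. Then
\begin{equation}\label{eq:sumset}
|A_1+\dots+A_k|\leq\big(|A_1|\cdots|A_k|\big)^\alpha S_k(\alpha)^d\qquad\text{for all }0\leq\alpha\leq1.
\end{equation}
These bounds give the correct exponent: for every $0<R\leq k$,
\[
\lim_{d\to\infty}\frac{\log M_k(d,R)}{d}=\sigma_k(R):=\min_{0\leq\alpha\leq1}\big(\alpha R+\log S_k(\alpha)\big).
\]
\end{theorem}

For two sets, with $h_2$ denoting the binary entropy function, the exponent is
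\[
\sigma_2(R)=
\begin{cases}
R, & 0<R\leq 3/2,\\
R-1+h_2(2-R), & 3/2\leq R\leq 5/3,\\
\log3, & 5/3\leq R\leq2.
\end{cases}
\]
In particular, if $A+B$ covers a fixed proportion of $\{0,1,2\}^d$, then $|A||B|\geq2^{5d/3-o(d)}$. Counting gives only the exponent $\log 3=1.584\ldots$ in place of $5/3$.

\begin{remark}
Regard $A_1,\dots,A_k$ as codebooks for the $k$-user binary adder channel, and put $M=|A_1|\cdots|A_k|$. With uniform messages, the best decoder succeeds with probability $|A_1+\dots+A_k|/M$. If this is at least $1-\varepsilon$, where $0<\varepsilon<1$, then \eqref{eq:sumset} with $\alpha=1-d^{-1/2}$ gives
\[
\log M\leq dH_\alpha\big(\Bin(k,\tfrac12)\big)+\frac{1}{1-\alpha}\log\frac1{1-\varepsilon}
=dH\big(\Bin(k,\tfrac12)\big)+O_{k,\varepsilon}(\sqrt d).
\]
For $k=2$ this estimate was the motivation for the conjecture in \cite{AP}. An error term $O(\sqrt d)$ for two-user channels was later obtained by Kosut \cite{Kos}, by a method that bypasses the conjecture.
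\end{remark}

\subsection{Orders larger than one}

One might expect \eqref{eq:main} to persist for $\alpha$ slightly above $1$, or for $\alpha=2$, where the entropy is determined by a weighted additive energy. In fact the range of $\alpha$ in Theorem \ref{thm:entropy} cannot be enlarged.

\begin{proposition}\label{prop:failure}
Let $d\geq2$, $k\geq2$ and $1<\alpha<\infty$. There are independent random vectors $X_1,\dots,X_k$ in $\{0,1\}^d$ with
\[
H_\alpha(X_1+\dots+X_k)>d\,H_\alpha\big(\Bin(k,\tfrac12)\big).
\]
\end{proposition}

\section{Proof of Theorem \ref{thm:entropy}}

We first deduce the theorem from Lemma \ref{lem:bernstein}; the lemma is proved in Section \ref{sec:lemma}. The case $\alpha=0$ of \eqref{eq:main} is the trivial bound, and the case $\alpha=1$ follows by letting $\alpha\uparrow1$. So we fix $0<\alpha<1$, and take $\mu$ and $C$ from the lemma.

\subsection{The auxiliary problem}

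\begin{definition}
For $a:\{0,\dots,k\}^d\to[0,\infty)$ and $p\in(0,1)^d$, let
\[
\B_da(p):=\sum_{z\in\{0,\dots,k\}^d}a(z)\prod_{l=1}^dp_l^{z_l}(1-p_l)^{k-z_l}.
\]
\end{definition}

The next lemma does not assume that $a$ is a convolution, and this is what allows the induction to close. Its proof is the standard exchange of norms, as in the tensorization lemma of \cite{DGIM}.

\begin{lemma}[Tensorization]\label{lem:tensor}
Let $0<q\leq\alpha$ and $d\geq1$. For every $a:\{0,\dots,k\}^d\to[0,\infty)$,
\[
\|a\|_{\ell^\alpha}\leq C^d\,\|\B_da\|_{L^q(\mu^{\otimes d})}.
\]
\end{lemma}

\begin{proof}
For $d=1$ this is \eqref{eq:bernstein}. Let $d\geq2$, and suppose that the claim holds in dimension $d-1$. For $0\leq j\leq k$ put $u_j:=\B_{d-1}(a(\cdot,j))$, so that
\[
\B_da(p',p_d)=\sum_{j=0}^ku_j(p')\,p_d^j(1-p_d)^{k-j}.
\]
Then
\begin{align*}
\|a\|_{\ell^\alpha}
&\leq C^{d-1}\Big(\sum_{j=0}^k\|u_j\|_{L^q(\mu^{\otimes(d-1)})}^\alpha\Big)^{1/\alpha}\\
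&\leq C^{d-1}\Big\|\Big(\sum_{j=0}^ku_j^\alpha\Big)^{1/\alpha}\Big\|_{L^q(\mu^{\otimes(d-1)})}
\leq C^d\,\|\B_da\|_{L^q(\mu^{\otimes d})}.
\end{align*}
The first step is the inductive hypothesis for each slice. The second is Minkowski's integral inequality in $\ell^{\alpha/q}$, applied to the vector $(u_j^q)_j$; here we use $\alpha/q\geq1$. The third is \eqref{eq:bernstein} for the vector $(u_j(p'))_j$, with $p'$ fixed.
\end{proof}

\subsection{From the auxiliary problem to convolutions}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Let $f_i$ be the probability mass function of $X_i$, let $f:=f_1*\dots*f_k$, and define
\[
F_i(p):=\sum_{x\in\{0,1\}^d}f_i(x)\prod_{l=1}^dp_l^{x_l}(1-p_l)^{1-x_l}.
\]
Expanding the product shows that $\B_df=F_1\cdots F_k$. The symmetry of $\mu$ gives $\int p\,d\mu=\int(1-p)\,d\mu=\frac12$, and hence $\int F_i\,d\mu^{\otimes d}=2^{-d}$.

Take $q:=\min\{\alpha,\frac1{2k}\}$. By Lemma \ref{lem:tensor}, H\"older's inequality, and Jensen's inequality with $kq<1$,
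\begin{equation}\label{eq:chain}
\|f\|_{\ell^\alpha}\leq C^d\|F_1\cdots F_k\|_{L^q}
\leq C^d\prod_{i=1}^k\|F_i\|_{L^{kq}}
\leq C^d\prod_{i=1}^k\|F_i\|_{L^1}=S_k(\alpha)^{d/\alpha},
\end{equation}
where the integrals are with respect to $\mu^{\otimes d}$. This proves \eqref{eq:conv} and \eqref{eq:main}.

Uniform vectors give equality. Conversely, suppose that equality holds in \eqref{eq:chain}. By strict concavity of $t\mapsto t^{kq}$, each $F_i$ is constant almost everywhere, and so by continuity it is constant on $(\operatorname{supp}\mu)^d$. The support of $\mu$ has at least two points and $F_i$ is affine in each variable, so $F_i$ is a constant polynomial. Since $F_i=f_i$ on $\{0,1\}^d$, the vector $X_i$ is uniform.
\end{proof}

\subsection{Proof of Lemma \ref{lem:bernstein}}\label{sec:lemma}

Put $s:=1-\alpha$. If $a_j=\binom kj$ is to be extremal in \eqref{eq:bernstein}, the first-order conditions force $\int p^j(1-p)^{k-j}d\mu$ to be proportional to $(j!\,(k-j)!)^s$. We choose $\mu$ so that this identity also holds at non-integer $j$.

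\begin{lemma}\label{lem:measure}
There are a constant $c>0$ and a probability measure $\mu$ on $(0,1)$, invariant under $p\mapsto1-p$ and not a point mass, such that
\begin{equation}\label{eq:moments}
\int p^t(1-p)^{k-t}\,d\mu(p)=c\,\big(\Gamma(t+1)\Gamma(k-t+1)\big)^s\qquad\text{for all }-1<t<k+1.
\end{equation}
\end{lemma}

\begin{proof}
We need a random variable $U>0$ with $\E U^t=\Gamma(t+1)^s$ for all $t>-1$. Its existence is known (see Berg \cite{Be}), and we recall a construction. Let $G_1,G_2,\dots$ be independent, with density $y^{s-1}e^{-y}/\Gamma(s)$ on $(0,\infty)$. Each has mean $s$ and variance $s$, and $\E e^{-uG_n}=(1+u)^{-s}$ for $u>-1$. With $\gamma$ denoting Euler's constant, set
\[
W_N:=-\gamma s+\sum_{n=1}^N\frac{s-G_n}{n}.
\]
The summands are independent and centered, with summable variances, so $W_N$ converges almost surely to a finite limit $W$. For $t>-1$, the Weierstrass product for $\Gamma$ gives
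\[
\E e^{tW_N}=\Big(e^{-\gamma t}\prod_{n=1}^N\frac{e^{t/n}}{1+t/n}\Big)^s\longrightarrow\Gamma(t+1)^s.
\]
Choose $r>1$ with $rt>-1$. The same formula at $rt$ shows that $e^{tW_N}$ is bounded in $L^r$, hence uniformly integrable. Thus $U:=e^W$ has the required moments.

Let $V$ be an independent copy of $U$, let $c:=1/\E(U+V)^k$, and define $\mu$ by
\[
\int\phi\,d\mu:=c\,\E\Big[(U+V)^k\,\phi\Big(\frac U{U+V}\Big)\Big].
\]
This is a symmetric probability measure on $(0,1)$, and the left side of \eqref{eq:moments} equals $c\,\E U^t\,\E V^{k-t}$, as required. A symmetric point mass would be located at $\frac12$ and would make \eqref{eq:moments} independent of $t$, whereas the right side is unbounded as $t\downarrow-1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bernstein}]
Take $\mu$ from Lemma \ref{lem:measure}, fix $0<q<1$, and write $\B:=\B_1$. The function
\[
\Phi(a):=\int(\B a)^q\,d\mu
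\]
is continuous and positive on the compact set $\{a\in[0,\infty)^{k+1}:\sum_ja_j^\alpha=1\}$. Let $m>0$ be its minimum on this set, attained at $a$. By homogeneity,
\begin{equation}\label{eq:min}
\Phi(v)\geq m\Big(\sum_{j=0}^kv_j^\alpha\Big)^{q/\alpha}\qquad\text{for all }v\in[0,\infty)^{k+1},
\end{equation}
with equality at $v=a$. It suffices to prove that $a_j=\binom kj/C$ for all $j$. Indeed, then $\B a\equiv1/C$, so $m=C^{-q}$ and \eqref{eq:min} is \eqref{eq:bernstein}.

Since $\mu$ is symmetric, the reversed vector $(a_k,\dots,a_0)$ is a minimizer too. Set
\[
g:=(\B a)^{q-1},\qquad I_j:=\int p^j(1-p)^{k-j}g(p)\,d\mu(p)\in(0,\infty].
\]

\smallskip
\noindent\emph{Step 1: all the $a_j$ are positive.}
First, $I_j<\infty$ implies $a_j>0$. To see this, suppose that $a_j=0$, and let $e_j$ be the $j$-th coordinate vector. By \eqref{eq:min} and the concavity of $y\mapsto y^q$, for all $\varepsilon>0$,
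\[
m(1+\varepsilon^\alpha)^{q/\alpha}\leq\Phi(a+\varepsilon e_j)\leq m+q\varepsilon I_j.
\]
Since $\alpha<1$, letting $\varepsilon\downarrow0$ shows that $I_j=\infty$.

Now let $i$ be the least index with $a_i>0$, and suppose that $i\geq1$. From $\B a(p)\geq a_ip^i(1-p)^{k-i}$ we obtain
\[
I_{i-1}\leq a_i^{q-1}\int p^{qi-1}(1-p)^{q(k-i)+1}\,d\mu\leq a_i^{q-1}\int p^{q-1}\,d\mu.
\]
The last integral is finite: on $(0,\frac12]$ use \eqref{eq:moments} with $t=q-1$, and on $(\frac12,1)$ the integrand is bounded. Hence $a_{i-1}>0$, a contradiction. So $a_0>0$, and the same argument for the reversed vector gives $a_k>0$. Therefore $\B a\geq a_0(1-p)^k+a_kp^k$ is bounded away from zero, every $I_j$ is finite, and every $a_j$ is positive.

It follows that both sides of \eqref{eq:min} are differentiable at $v=a$ and have the same gradient there. That is,
\begin{equation}\label{eq:EL}
I_j=m\,a_j^{-s}\qquad(0\leq j\leq k).
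\end{equation}

\smallskip
\noindent\emph{Step 2: from the coefficients to the polynomial.}
We measure the deviation of $a$ from the binomial coefficients by
\[
\delta:=\max_{0\leq j\leq k-1}\frac{(j+1)a_{j+1}-(k-j)a_j}{a_j+a_{j+1}}.
\]
We claim that $\delta\leq0$. Assume for contradiction that $\delta>0$. Then, with $a_{-1}=a_{k+1}=0$,
\begin{equation}\label{eq:ratio}
(j+1-\delta)\,a_{j+1}\leq(k-j+\delta)\,a_j\qquad(-1\leq j\leq k).
\end{equation}
For $0\leq j\leq k-1$ this follows from the definition of $\delta$, and the two remaining cases read $-\delta a_0\leq0$ and $0\leq\delta a_k$.

Write $x:=p/(1-p)$ and $A(x):=\sum_ja_jx^j$, so that $\B a(p)=A(x)/(1+x)^k$. Multiplying \eqref{eq:ratio} by $x^{j+1}$ and summing over $j$ gives
\[
xA'(x)-\delta A(x)\leq x\big((k+\delta)A(x)-xA'(x)\big),
\]
or equivalently
\[
\frac{xA'(x)}{A(x)}\leq\delta+\frac{kx}{1+x}.
\]
Thus $x^{-\delta}\B a$ is a nonincreasing function of $x$. Raising it to the negative power $q-1$, we find that
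\[
\psi:=x^{(1-q)\delta}g
\]
is a nondecreasing function of $x$.

\smallskip
\noindent\emph{Step 3: from the polynomial back to the coefficients.}
Let $j$ attain the maximum defining $\delta$, so that \eqref{eq:ratio} is an equality for this $j$. Its right side is positive, so $\delta<j+1$. Put
\[
t:=j-(1-q)\delta,\qquad d\omega:=p^t(1-p)^{k-t}\,d\mu=x^t(1-p)^k\,d\mu.
\]
Both $t$ and $t+1$ lie in $(-1,k+1)$. By \eqref{eq:moments}, the integrals $\int d\omega$ and $\int x\,d\omega$ are finite, and
\[
\frac{\int x\,d\omega}{\int d\omega}=\Big(\frac{t+1}{k-t}\Big)^s.
\]
Also $I_j=\int\psi\,d\omega$ and $I_{j+1}=\int x\psi\,d\omega$. Since $\psi$ is nondecreasing in $x$, Chebyshev's integral inequality and \eqref{eq:EL} yield
\[
\Big(\frac{a_j}{a_{j+1}}\Big)^s=\frac{\int x\psi\,d\omega}{\int\psi\,d\omega}
\geq\frac{\int x\,d\omega}{\int d\omega}=\Big(\frac{t+1}{k-t}\Big)^s.
\]
On the other hand, equality in \eqref{eq:ratio} and $q\delta>0$ give
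\[
\frac{a_j}{a_{j+1}}=\frac{j+1-\delta}{k-j+\delta}=\frac{t+1-q\delta}{k-t+q\delta}<\frac{t+1}{k-t}.
\]
As $s>0$, this is a contradiction, and the claim $\delta\leq0$ follows.

We have shown that $(j+1)a_{j+1}\leq(k-j)a_j$ for $0\leq j\leq k-1$, which means that $a_j/\binom kj$ is nonincreasing in $j$. The same holds for the reversed minimizer, so $a_j/\binom kj$ is constant. The normalization $\sum_ja_j^\alpha=1$ gives $a_j=\binom kj/C$.
\end{proof}

\section{Proof of Theorem \ref{thm:sumset}}

For $\alpha\in\{0,1\}$, inequality \eqref{eq:sumset} is the counting bound. Let $0<\alpha<1$, let $M:=|A_1|\cdots|A_k|$, and let $f_i$ be the uniform probability mass function on $A_i$. The convolution $f=f_1*\dots*f_k$ is at least $1/M$ at every point of the sumset. Hence, by \eqref{eq:conv},
\[
|A_1+\dots+A_k|\,M^{-\alpha}\leq\sum_zf(z)^\alpha\leq S_k(\alpha)^d.
\]
This proves \eqref{eq:sumset}, and with it $\log M_k(d,R)\leq d\,\sigma_k(R)$.

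The matching lower bound comes from random sets. For a probability vector $\nu=(\nu_0,\dots,\nu_k)$, put $\eta(\nu):=\sum_j\nu_j\log\binom kj$.

\begin{proposition}\label{prop:random}
If $\nu$ has rational entries and $0<r<R\leq k$, then
\[
\liminf_{d\to\infty}\frac{\log M_k(d,R)}d\geq H(\nu)+\min\{0,\,r-k+\eta(\nu)\}.
\]
\end{proposition}

To see that this finishes the proof, consider the function
\[
(\nu,\alpha)\mapsto H(\nu)+\alpha\big(R-k+\eta(\nu)\big)=\alpha R+\sum_j\nu_j\log\frac{b_j^\alpha}{\nu_j}.
\]
It is continuous, concave in $\nu$ and affine in $\alpha\in[0,1]$. By Jensen's inequality its maximum over $\nu$ is $\alpha R+\log S_k(\alpha)$, attained at $\nu_j=b_j^\alpha/S_k(\alpha)$. The minimax theorem therefore gives
\[
\sigma_k(R)=\max_\nu\big(H(\nu)+\min\{0,\,R-k+\eta(\nu)\}\big).
\]
It remains to approximate a maximizing $\nu$ by rational vectors and to let $r\uparrow R$.

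\begin{proof}[Proof of Proposition \ref{prop:random}]
Let $\xi\in\{0,1\}^k$ be a random vector whose coordinate sum $\zeta$ has law $\nu$, and which, given $\zeta$, is uniform among the vectors with that sum. Then $\eta:=\eta(\nu)=H(\xi\mid\zeta)$. By exchangeability, the numbers $H(\xi_i\mid\zeta,\xi_1,\dots,\xi_{i-1})$ are nonincreasing in $i$. Their sum is $\eta$, so
\begin{equation}\label{eq:han}
H\big(\xi\mid\zeta,(\xi_i)_{i\in J}\big)\leq\frac{k-|J|}{k}\,\eta\qquad\text{for all }J\subseteq\{1,\dots,k\}.
\end{equation}

Since $M_k(d,R)$ is nondecreasing in $d$, we may restrict to multiples $d$ of a fixed integer, chosen so that all the numbers $d\,\Prob(\xi=u)$ are integers. We use the standard estimate for multinomial coefficients: over a fixed alphabet, the number of words of length $n$ with a given attainable empirical distribution $\lambda$ lies between $2^{nH(\lambda)-O(\log(n+1))}$ and $2^{nH(\lambda)}$. Implied constants below depend only on $k$.

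There are at least $2^{dH(\nu)-O(\log d)}$ words $z\in\{0,\dots,k\}^d$ with empirical distribution $\nu$. Fix one of them. Let $\mathcal T_z$ be the set of $k\times d$ matrices with entries in $\{0,1\}$ whose rows sum to $z$ and in which each $u\in\{0,1\}^k$ occurs as a column exactly $d\,\Prob(\xi=u)$ times. Grouping the columns by their sums gives
\[
|\mathcal T_z|\geq2^{d\eta-O(\log d)}.
\]
Next, group the columns by their sums and by their entries in the rows indexed by $J$. By \eqref{eq:han}, at most $2^{d\eta(k-|J|)/k}$ matrices of $\mathcal T_z$ agree with a given one in those rows.

Put each point of $\{0,1\}^d$ into each $A_i$ independently with probability $\theta:=2^{(r/k-1)d}$. Let $N_z$ count the matrices in $\mathcal T_z$ whose $i$-th row belongs to $A_i$ for every $i$, and let $y:=\theta\,2^{d\eta/k}$. Then $\E N_z\geq y^k2^{-O(\log d)}$. Sorting pairs of matrices by the set $J$ of rows in which they agree, we get
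\[
\E N_z^2\leq\E N_z\sum_Jy^{k-|J|}=(1+y)^k\,\E N_z.
\]
By the Cauchy--Schwarz inequality,
\[
\Prob(z\in A_1+\dots+A_k)\geq\frac{(\E N_z)^2}{\E N_z^2}\geq2^{-O(\log d)}\min\{1,y^k\}.
\]
Since $y^k=2^{d(r-k+\eta)}$, summing over $z$ gives
\begin{equation}\label{eq:expected}
\log\E|A_1+\dots+A_k|\geq d\big(H(\nu)+\min\{0,r-k+\eta\}\big)-O(\log d).
\end{equation}

Finally, $\E\,2^{|A_i|}=(1+\theta)^{2^d}\leq\exp(2^{rd/k})$. As $r<R$, Markov's inequality shows that the probability that some $|A_i|$ exceeds $2^{Rd/k}$ is doubly exponentially small in $d$. The sumset never has more than $(k+1)^d$ elements, so for large $d$ this event accounts for less than half of the expectation in \eqref{eq:expected}. Hence there are sets with $|A_i|\leq2^{Rd/k}$ for all $i$ whose sumset has at least half the expected size.
\end{proof}

\section{Proof of Proposition \ref{prop:failure}}

Appending an independent uniform coordinate to every $X_i$ adds $H_\alpha(\Bin(k,\frac12))$ to the entropy of the sum, so we may assume that $d=2$. Let $u:=(\frac12,\frac12)$ and $v:=(\frac12,-\frac12)$, viewed as functions on $\{0,1\}$. For $0<\varepsilon<1$, let $X_i$ have probability mass function $f_i$, where
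\[
f_1:=u\otimes u+\varepsilon\,v\otimes v,\qquad
f_2:=u\otimes u-\varepsilon\,v\otimes v,\qquad
f_i:=u\otimes u\quad(i\geq3).
\]
The terms linear in $\varepsilon$ cancel in the convolution, and
\[
f:=f_1*\dots*f_k=b\otimes b-\varepsilon^2\,w\otimes w,\qquad w:=v*v*u^{*(k-2)},
\]
where $b=(b_0,\dots,b_k)$. All the $b_j$ are positive, so Taylor's formula gives
\begin{equation}\label{eq:taylor}
\sum_zf(z)^\alpha=S_k(\alpha)^2-\alpha\varepsilon^2\Big(\sum_{j=0}^kb_j^{\alpha-1}w_j\Big)^2+O_{k,\alpha}(\varepsilon^4).
\end{equation}

We check that the sum in parentheses is nonzero. If $\xi$ is uniform on $\{0,1\}^k$, then $w_j/b_j$ is the conditional expectation of $(-1)^{\xi_1+\xi_2}$ given $\sum_i\xi_i=j$. On this event $\big(\sum_i(-1)^{\xi_i}\big)^2=(k-2j)^2$, and expanding the square gives
\[
\frac{w_j}{b_j}=\frac{(k-2j)^2-k}{k(k-1)}.
\]
This is strictly increasing in $|k-2j|$, while $b_j^{\alpha-1}$ is strictly decreasing in $|k-2j|$ because $\alpha>1$. Since $k\geq2$, the quantity $|k-2j|$ takes at least two values. Chebyshev's inequality with weights $b_j$ is therefore strict, and
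\[
\sum_{j=0}^kb_j^{\alpha-1}w_j<\Big(\sum_{j=0}^kb_j^\alpha\Big)\Big(\sum_{j=0}^kw_j\Big)=0.
\]
By \eqref{eq:taylor}, $\sum_zf(z)^\alpha<S_k(\alpha)^2$ for small $\varepsilon$. Taking logarithms and dividing by $1-\alpha<0$ gives $H_\alpha(X_1+\dots+X_k)>2H_\alpha(\Bin(k,\frac12))$. \qed

\end{document}
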